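\documentclass[10pt, reqno]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Prin}{\operatorname{Prin}}
\newcommand{\Pic}{\operatorname{Pic}^0}
\newcommand{\Zh}{\operatorname{Zh}}
\newcommand{\simarrow}{\stackrel{\sim}{\rightarrow}}
\newcommand{\ip}[2]{\left\langle #1,#2 \right\rangle}

\title[The Limit Theorem for Tropical Jacobians]{A Short Proof of the Limit Theorem for Tropical Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
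\keywords{Tropical Curve, Tropical Jacobian, Direct Limit, Abel-Jacobi, Metric Graph}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a compact metric graph. Baker and Faber proved that the tropical Jacobian $J(\Gamma)$ is the direct limit of the Jacobians $J(G)$ of its weighted graph models. We give a proof that uses no spanning tree, no basis of cycles, and no Hodge decomposition. The coordinate functionals of the edges span the dual of the space of harmonic forms, and subdivision produces every real multiple of each of them. We also give short proofs of the two other principal results of Baker and Faber: the criterion for $J(G)$ to be finite, and the formulas for the length of an edge under the Abel-Jacobi map.
\end{abstract}

\maketitle

\section{Introduction}

The analogy between graphs and Riemann surfaces has produced two kinds of Jacobian. A finite graph has a finite Abelian group attached to it \cite{BHN, BN}, while a compact metric graph, or tropical curve, has a real torus \cite{MZ}. Baker and Faber \cite{BF} connected the two. They defined a group $J(G)$ for a graph $G$ with arbitrary positive edge lengths, and their main theorem \cite[Thm.~2.11, Cor.~3.3]{BF} identifies the torus $J(\Gamma)$ with the direct limit of $J(G)$ over the models $G$ of $\Gamma$. The tropical Abel-Jacobi theorem is a consequence. The purpose of this note is to give a simpler proof of the limit theorem.

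The substance of the theorem is that every point of the torus comes from some model. Mikhalkin and Zharkov obtain the corresponding surjectivity from a Jacobi inversion theorem, proved with tropical theta functions \cite[\S6]{MZ}; see \cite{ABKS} for a combinatorial treatment of the resulting divisors. Haase, Musiker, and Yu \cite{HMY} prove a limit theorem for Picard groups when all lengths are rational. Recent accounts such as \cite{CM, HU} refer to \cite{MZ} and \cite{BF} for proofs, and the argument in \cite{BF} is the simplest earlier one that we know. It constructs the transition maps by means of the Hodge decomposition. It then chooses a spanning tree, forms the associated bases of cycles and of harmonic forms, and uses their period matrix to locate a subdivision realizing a given point.

All of these steps can be dropped. Let $\lambda_e$ be the functional that reads off the coefficient of a harmonic form on the edge $e$. Integration over a piece of $e$ of length $t$ is $t\lambda_e$. So the integrals over integral chains, taken in all models, form a group containing every line $\RR\lambda_e$, and these lines span the dual space. The details are in \S\ref{Sec: Limit}. Taking integer multiples of a short piece of an edge is a device already present in \cite{BF}, and it parallels the classical proof of surjectivity for Riemann surfaces \cite[\S21]{Forster}. Both of those arguments first select $g$ independent edges or points, where $g$ is the genus. The saving here comes from using all of the edges at once, so that there is nothing to select and nothing to solve.

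The two other principal results of \cite{BF} also have short proofs, which we include. In \S\ref{Sec: Finite} we show that $J(G)$ is finite exactly when the lengths within each maximal 2-connected subgraph are commensurable. The original proof goes through the Picard group, a product decomposition, and the symmetry and strict positivity of the potential kernel. We keep only the symmetry, in the form of the self-adjointness of an orthogonal projection. In \S\ref{Sec: Lengths} we compute the tropical, sup-norm, and Euclidean lengths of the image of an edge in $J(\Gamma)$. There, standard arguments from circuit theory take the place of Kirchhoff's spanning tree formula.

The theorems below are due to the authors cited with them, and our contribution lies only in the proofs. These rely on nothing beyond linear algebra and elementary properties of finite graphs.

\section{The Limit Jacobian}
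\label{Sec: Limit}

In this section we recall the definitions from \cite{BF}, prove the limit theorem, and deduce the tropical Abel-Jacobi theorem.

\subsection{Chains and harmonic forms}

A \textbf{weighted graph} $G$ is a finite connected multigraph, with loops allowed, in which each edge $e$ has a tail $e^-$, a head $e^+$, and a length $\ell(e) > 0$. For $A = \ZZ$ or $\RR$, let $C_1(G,A)$ be the group of \textbf{chains} $\alpha = \sum_e \alpha_e e$ with coefficients in $A$. The boundary map is given by $d^*e = e^+ - e^-$, and its kernel $H_1(G,A)$ is the group of \textbf{cycles}. Chains carry the inner product
\[
	\ip{\alpha}{\beta} = \sum_e \ell(e)\,\alpha_e \beta_e .
\]

A formal sum $\sum \omega_e\, de$ is a \textbf{harmonic 1-form} when $\sum \omega_e e$ is a cycle, so we take the space of harmonic 1-forms to be $\Omega(G) = H_1(G,\RR)$. A chain $\alpha$ and an edge $e$ define elements $\int_\alpha$ and $\lambda_e$ of $\Omega(G)^*$ by
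\[
	\int_\alpha \omega = \ip{\alpha}{\omega}, \qquad \lambda_e(\omega) = \omega_e .
\]
Thus $\int_e = \ell(e)\lambda_e$. The map $\alpha \mapsto \int_\alpha$ is injective on cycles because the inner product is positive definite, and we use it to regard $H_1(G,\ZZ)$ as a subgroup of $\Omega(G)^*$.

\begin{define}
Put $\Omega(G)^\sharp = \{ \int_\alpha : \alpha \in C_1(G,\ZZ)\}$. The \textbf{Jacobian} of $G$ is the group $J(G) = \Omega(G)^\sharp / H_1(G,\ZZ)$.
\end{define}

\subsection{Passage to the limit}

A \textbf{refinement} $G'$ of $G$ is obtained by cutting each edge $e$ into finitely many pieces, oriented like $e$, whose lengths add up to $\ell(e)$. Let $r: C_1(G,A) \to C_1(G',A)$ send each edge to the sum of its pieces.

\begin{lem} \label{Lem: Refine}
The map $r$ preserves inner products and boundaries, and it restricts to an isomorphism $H_1(G,A) \simarrow H_1(G',A)$.
\end{lem}

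\begin{proof}
The lengths of the pieces of $e$ add up to $\ell(e)$, and their boundaries add up to $e^+ - e^-$. This proves the first assertion, and in particular $r$ is injective. A cycle on $G'$ has equal coefficients on the two sides of each new vertex. It is therefore $r(\alpha)$ for some $\alpha \in C_1(G,A)$, and $d^*\alpha = d^*r(\alpha) = 0$.
\end{proof}

Fix a weighted graph $G_0$, and let $\Gamma$ be the metric graph obtained by realizing each edge $e$ as an interval of length $\ell(e)$. A \textbf{model} of $\Gamma$ is a weighted graph having a common refinement with $G_0$; its vertices are regarded as points of $\Gamma$. The set $R(G_0)$ of models is directed under refinement, since one can take the union of two vertex sets.

The maps $r$ are compatible with composition, so Lemma~\ref{Lem: Refine} identifies all of the spaces $\Omega(G)$ with one space $\Omega(\Gamma)$, and all of the groups $H_1(G,\ZZ)$ with one group $H_1(\Gamma,\ZZ)$. In $\Omega(\Gamma)^*$ we then have
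\begin{equation} \label{Eq: Invariance}
	\int_{r(\alpha)} = \int_\alpha \qquad \text{and} \qquad \lambda_{e'} = \lambda_e \ \text{ for each piece $e'$ of $e$}.
\end{equation}
The \textbf{Jacobian} of $\Gamma$ is
\[
	J(\Gamma) = \Omega(\Gamma)^*/H_1(\Gamma,\ZZ) = \Omega(G_0)^*/H_1(G_0,\ZZ),
\]
and every $J(G)$ is a subgroup of it.

\begin{thm}[{\cite[Thms.~2.10 and~2.11, Cor.~3.3]{BF}}] \label{Thm: Limit}
The rule $\int_\alpha \mapsto \int_{r(\alpha)}$ makes the groups $J(G)$ into a directed system with injective transition maps, and there is a canonical isomorphism
\[
	\varinjlim_{G \in R(G_0)} J(G) \simarrow J(\Gamma).
\]
\end{thm}

\begin{proof}
By \eqref{Eq: Invariance}, the transition maps are inclusions between subgroups of $J(\Gamma)$. The limit is therefore $U/H_1(\Gamma,\ZZ)$, where the group $U \subset \Omega(\Gamma)^*$ is the directed union of the groups $\Omega(G)^\sharp$.

Let $e$ be an edge of $G_0$, and let $0 < t < \ell(e)$. Some refinement contains a piece $e'$ of $e$ of length $t$, so $t\lambda_e = \int_{e'} \in U$. The interval $(0,\ell(e))$ generates the additive group $\RR$, and hence $\RR\lambda_e \subset U$. The functionals $\lambda_e$ span $\Omega(\Gamma)^*$, because a form annihilated by all of them is zero. Thus $U = \Omega(\Gamma)^*$.
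\end{proof}

\begin{remark}
Let $\Lambda \subset \RR$ be a subgroup containing the edge lengths of $G_0$, and use only those refinements of $G_0$ whose edge lengths lie in $\Lambda$. Since $\Lambda \cap (0,\ell(e)]$ generates $\Lambda$, the same proof gives $U = \sum_e \Lambda\lambda_e$. Now $H_1(G_0,\ZZ)$ is a direct summand of $C_1(G_0,\ZZ)$, being the kernel of a map to a free Abelian group, so the $\lambda_e$ generate its dual lattice. The limit is therefore $\Hom(H_1(\Gamma,\ZZ),\Lambda)/H_1(\Gamma,\ZZ)$. Compare \cite{BHN} for $\Lambda = \ZZ$, \cite{HMY} for $\Lambda = \QQ$, and \cite{BR} for value groups of valued fields.
\end{remark}

\subsection{The Picard group}

For a real function $f$ on the vertices of $G$, let $df$ be the chain with coefficients $(df)_e = (f(e^+) - f(e^-))/\ell(e)$. Then
\[
	\ip{df}{\alpha} = \sum_e \alpha_e \left(f(e^+) - f(e^-)\right) = \sum_x f(x)\,(d^*\alpha)(x),
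\]
so $H_1(G,\RR)$ is the orthogonal complement of $\im(d)$. Writing $\pi$ for the orthogonal projection of $C_1(G,\RR)$ onto $H_1(G,\RR)$, we get
\begin{equation} \label{Eq: Kernel}
	\int_\alpha = 0 \iff \pi(\alpha) = 0 \iff \alpha \in \im(d).
\end{equation}

Let $\Div^0(G)$ be the group of integer combinations of vertices with coefficient sum zero, and let $\Prin(G)$ consist of the elements $d^*df$ with $df$ integral. The \textbf{Picard group} is $\Pic(G) = \Div^0(G)/\Prin(G)$. As $G$ runs over the models of $\Gamma$, the directed union of the groups $\Div^0(G)$ is the group of divisors of degree zero on $\Gamma$. That of the groups $\Prin(G)$ is the group of Laplacians of continuous piecewise affine functions with integer slopes. The quotient is by definition $\Pic(\Gamma)$, so $\Pic(\Gamma) = \varinjlim \Pic(G)$.

\begin{cor}[{\cite[Thms.~2.8 and~3.4]{BF}, \cite[\S6]{MZ}}] \label{Cor: Abel}
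The rule $\int_\alpha \mapsto d^*\alpha$, for integral chains $\alpha$, defines isomorphisms $J(G) \simarrow \Pic(G)$ and $J(\Gamma) \simarrow \Pic(\Gamma)$.
\end{cor}

\begin{proof}
We argue as in \cite{BF}. The group $C_1(G,\ZZ)$ maps onto $J(G)$ by definition, and onto $\Pic(G)$ because $G$ is connected. By \eqref{Eq: Kernel}, the first kernel consists of the integral chains of the form $\gamma + df$ with $\gamma \in H_1(G,\ZZ)$. By the definition of $\Prin(G)$, so does the second. The resulting isomorphisms commute with refinement since $d^*r = d^*$, and Theorem~\ref{Thm: Limit} gives the statement for $\Gamma$.
\end{proof}

\section{Finiteness of the Weighted Jacobian}
\label{Sec: Finite}

We next determine which of the subgroups $J(G)$ are finite. Two edges are \textbf{commensurable} if the ratio of their lengths is rational. A graph is \textbf{2-connected} if its realization is connected and stays connected when any one point is removed.

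\begin{thm}[{\cite[Thm.~2.15]{BF}}] \label{Thm: Finite}
For a weighted graph $G$, the following are equivalent:
\begin{enumerate}
	\item $J(G)$ is finite.
	\item The chain $\pi(e)$ has rational coefficients for every edge $e$.
	\item Any two edges in a maximal 2-connected subgraph of $G$ are commensurable.
\end{enumerate}
\end{thm}

We have inserted condition (2) for the sake of the proof. Richman \cite{Richman} uses a related description of torsion points, in terms of slopes of potentials.

Before the proof we record some standard facts. A \textbf{circuit} is a subgraph homeomorphic to a circle, and a \textbf{bridge} is an edge lying on no circuit. Going once around a circuit gives a cycle with coefficient $\pm1$ on each of its edges, which we also call a circuit. The support of a nonzero cycle has no vertex of valence one, so it contains a circuit. Subtracting a multiple of this circuit shrinks the support, and it follows that the circuits span $H_1(G,\RR)$.

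Condition (3) holds if and only if any two edges on a common circuit are commensurable. In one direction, a circuit is 2-connected. In the other, two edges of a 2-connected subgraph that meet at a vertex $z$ lie on a common circuit, since their interiors are joined by a path avoiding $z$. Commensurability then spreads through the subgraph by transitivity.

\begin{proof}[Proof of Theorem~\ref{Thm: Finite}]
The group $J(G)$ is generated by the finitely many classes $\int_e$. By \eqref{Eq: Kernel}, an integer $n$ annihilates the class of $\int_e$ exactly when $n\pi(e)$ is integral. Hence (1) and (2) are equivalent.

Assume (2). Since $\pi$ is self-adjoint, any two edges $e$ and $b$ satisfy
\[
	\ell(b)\,\pi(e)_b = \ip{\pi(e)}{b} = \ip{e}{\pi(b)} = \ell(e)\,\pi(b)_e .
\]
So $\pi(e)_b = 0$ unless $e$ and $b$ are commensurable. That is, for each commensurability class $S$ of edges, $\pi$ commutes with the restriction $\alpha \mapsto \alpha|_S = \sum_{e \in S} \alpha_e e$. If a circuit $\gamma$ has an edge in $S$, then $\gamma|_S = \pi(\gamma)|_S = \pi(\gamma|_S)$ is a nonzero cycle. Its support contains a circuit, which can only be all of $\gamma$. Thus $\gamma$ lies in $S$, proving (3).

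Assume (3). The chain $\pi(e)$ is the unique solution $\alpha$ of the linear system
\[
	d^*\alpha = 0, \qquad \ip{\alpha - e}{\gamma} = 0 \ \text{ for every circuit $\gamma$}.
\]
Divide the equation for $\gamma$ by the length of one edge of $\gamma$. The system now has rational coefficients, so its unique solution is rational. This proves (2).
\end{proof}

\section{Lengths in the Tropical Jacobian}
\label{Sec: Lengths}

In this section we see that $\lambda_e$ is the velocity of the Abel-Jacobi map along $e$, and we measure it in three ways.

\subsection{The Abel-Jacobi map}

Fix $p \in \Gamma$. For $q \in \Gamma$, choose an integral chain $\alpha$ on some model with $d^*\alpha = q - p$, and let $\Phi_p(q) \in J(\Gamma)$ be the class of $\int_\alpha$. On a common refinement two choices differ by an integral cycle, so the \textbf{Abel-Jacobi map} $\Phi_p$ is well defined. If $q_t$ is the point at distance $t$ from the tail along an edge $e$, then \eqref{Eq: Invariance} gives
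\begin{equation} \label{Eq: Velocity}
	\Phi_p(q_t) = \Phi_p(e^-) + t\lambda_e, \qquad 0 \leq t \leq \ell(e).
\end{equation}
Thus $\Phi_p(e)$ lifts to a straight segment with displacement $\int_e$. Let $\Omega_\ZZ(\Gamma)^*$ be the lattice of functionals that take integer values on the forms with integer coefficients. It contains every $\lambda_e$.

\begin{lem} \label{Lem: Bridges}
If $e$ is a bridge then $\lambda_e = 0$, and otherwise $\lambda_e$ is a primitive element of $\Omega_\ZZ(\Gamma)^*$. The map $\Phi_p$ is injective on the complement of the closed bridges.
\end{lem}

\begin{proof}
If $e$ is a bridge, then $\lambda_e$ vanishes on all circuits, and these span $\Omega(\Gamma)$. Otherwise $\lambda_e$ takes the value $\pm 1$ on a circuit through $e$, so it is primitive.

The last assertion has a standard proof (cf.~\cite{BN}). Suppose $\Phi_p(x) = \Phi_p(y)$ with $x \neq y$. By Corollary~\ref{Cor: Abel}, we have $x - y = d^*df$ on some model, with $df$ integral and nonzero. Let $M$ be the set of vertices where $f$ is largest. For $v \in M$, the coefficient $(d^*df)(v)$ is the sum of the positive integers $|(df)_b|$ over the edges $b$ joining $v$ to the complement of $M$. Hence exactly one edge leaves $M$, and it does so at $x$. This edge is a bridge.
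\end{proof}

\subsection{The three metrics}

The \textbf{tropical metric} is defined by $\|t\lambda\|_\ZZ = |t|$ for $t \in \RR$ and primitive $\lambda \in \Omega_\ZZ(\Gamma)^*$. Every element of $\Omega(\Gamma)^*$ is $\int_\gamma$ for a unique real cycle $\gamma$, and the \textbf{sup-norm} and \textbf{Euclidean metrics} are
\[
	\Big\| \int_\gamma \Big\|_{\sup} = \max_b |\gamma_b|, \qquad
	\Big\| \int_\gamma \Big\|_{L^2} = \sqrt{\ip{\gamma}{\gamma}}.
\]
Neither changes under refinement. By \eqref{Eq: Velocity}, the length of $\Phi_p(e)$ in each of the three metrics is $\|\int_e\|$.

If $e$ is not a bridge of $G$, then $G - e$ is connected, so the equation $d^*dh = e^+ - e^-$ on $G - e$ has a solution $h$, unique up to a constant. The \textbf{effective resistance}
\[
	\mathcal{R}(e) = h(e^+) - h(e^-) = \ip{dh}{dh}
\]
is nonnegative, and it vanishes exactly when $e$ is a loop. For a bridge, put $\mathcal{R}(e) = \infty$. Zhang's \textbf{canonical measure} \cite{Zhang}, normalized as in \cite{BF}, is uniform on each edge and gives it the mass
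\[
	\mu_{\Zh}(e) = \frac{\ell(e)}{\ell(e) + \mathcal{R}(e)}.
\]

\begin{thm}[{\cite[Thms.~5.2, 5.6, 5.10, and~6.4]{BF}}] \label{Thm: Lengths}
Let $e$ be an edge of any model $G$ of $\Gamma$.
\begin{enumerate}
	\item If $e$ is a bridge, then $\Phi_p(e)$ is a point. Otherwise $\Phi_p$ is a tropical isometry along $e$.
	\item The sup-norm length of $\Phi_p(e)$ is $\mu_{\Zh}(e)$. It is at most $1$, with equality exactly when $e$ is a loop.
	\item The Euclidean length of $\Phi_p(e)$ is $\sqrt{\ell(e)\mu_{\Zh}(e)}$.
	\item The total sup-norm length of $\Phi_p(\Gamma)$ is the genus $g = \dim \Omega(\Gamma)$.
\end{enumerate}
\end{thm}

For the proof we need one fact about the matrix of $\pi$, which is derived in \cite[\S6]{BF} from Kirchhoff's formula (see also \cite[Prop.~5.2]{SW}). We use instead two familiar arguments about electrical networks (cf.~\cite{LP}): the rule for parallel resistors, and the comparison of currents across a level set of the potential.

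\begin{lem} \label{Lem: Diagonal}
For all edges $e$ and $b$, we have $|\pi(e)_b| \leq \pi(e)_e = \mu_{\Zh}(e)$.
\end{lem}

\begin{proof}
If $e$ is a bridge, then $\pi(e) = 0$ by Lemma~\ref{Lem: Bridges} and \eqref{Eq: Kernel}, and $\mu_{\Zh}(e) = 0$. Otherwise write $\pi(e) = e - df$, and set $F = \pi(e)_e = 1 - (df)_e$. The relation $d^*\pi(e) = 0$ says that
\begin{equation} \label{Eq: Current}
	\sum_{b \neq e} (df)_b\,(b^+ - b^-) = F\,(e^+ - e^-).
\end{equation}
The left side is $d^*df$ computed on $G - e$, so $f - Fh$ is constant. Therefore
\[
	F\,\mathcal{R}(e) = f(e^+) - f(e^-) = (1 - F)\,\ell(e),
\]
which gives $F = \mu_{\Zh}(e) > 0$.

Now let $b_0 \neq e$ be an edge with $(df)_{b_0} \neq 0$. Choose $c$ strictly between the values of $f$ at its ends, and let $u$ be the indicator function of the set of vertices where $f > c$. Evaluating $u$ on \eqref{Eq: Current} gives
\[
	\sum_{b \neq e} (df)_b \left(u(b^+) - u(b^-)\right) = F\left(u(e^+) - u(e^-)\right) \leq F.
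\]
Every term on the left is nonnegative, because $u$ is a nondecreasing function of $f$. The term for $b_0$ is $|(df)_{b_0}| = |\pi(e)_{b_0}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Lengths}]
Statement (1) follows from \eqref{Eq: Velocity} and Lemma~\ref{Lem: Bridges}. Since $\int_e = \int_{\pi(e)}$, statement (2) follows from Lemma~\ref{Lem: Diagonal} and the formula for $\mu_{\Zh}(e)$. The same lemma gives (3), because
\[
	\ip{\pi(e)}{\pi(e)} = \ip{\pi(e)}{e} = \ell(e)\,\pi(e)_e .
\]
For (4), Lemma~\ref{Lem: Bridges} shows that the length of $\Phi_p(\Gamma)$ is the sum of the lengths of the $\Phi_p(e)$. This sum is $\sum_e \pi(e)_e$, the trace of a projection of rank $g$, so it equals $g$. (The trace argument is Flanders' proof of Foster's theorem \cite{Flanders}.)
\end{proof}

\end{document}
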